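\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{thmX}{Theorem}
\renewcommand{\thethmX}{\Alph{thmX}}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exam}[equation]{Example}

\newcommand{\D}{\mathbf{D}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\oH}{\mathrm{H}}
\newcommand{\GL}{\mathrm{GL}}
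\newcommand{\inv}{[\Sigma^{-1}]}
\newcommand{\vb}[1]{\langle #1\rangle}
\newcommand{\uAut}{\underline{\mathrm{Aut}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Maps}{Maps}

\title{Categorical concentration via rational sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A theorem of Khan and Ravi says that, once the Chern classes of a set of line bundles are inverted, sheaves on an algebraic stack are determined by their restriction to a closed substack that can be read off from the stabilizers.
  We give a short proof which needs no structure theory of stacks or of group actions.
  It rests on the fact that a vector bundle whose generic stabilizer fixes a nonzero vector has a nonzero rational section, which we prove by flat base change and linear algebra.
  The argument applies equally to non-affine stabilizers, to Euler classes of vector bundles, and to sheaf theories with no orientation or projective bundle formula.
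\end{abstract}

\maketitle
\tableofcontents

\setlength{\parindent}{0em}
\parskip 0.6em

\section*{Introduction}

\subsection{Concentration}

Let $k$ be a noetherian ring, and let $\D$ be an oriented sheaf theory on algebraic stacks locally of finite type over $k$.
Examples are Betti, \'etale, $\ell$-adic and motivic sheaves; in general $\D$ can be any oriented topological weave (see \S\ref{ssec:weaves}).
A line bundle $\cL$ on a stack $X$ acts on each $\cF\in\D(X)$ by $c_1(\cL):\cF\to\cF(1)[2]$.
Inverting these morphisms as $\cL$ runs through a set $\Sigma$ produces a stable $\infty$-category $\D(X)\inv$.

The purpose of this note is to give an elementary proof of the following theorem of Khan and Ravi \cite[Thms.~B and~2.7]{KR} (see Theorem~\ref{thm:conc}):

\begin{thmX}[Concentration on stacks]\label{thm:A}
  Let $X$ be an algebraic stack, $\Sigma$ a set of line bundles on $X$, and $i:Z\to X$ a closed immersion with quasi-compact complement.
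  Assume that at each geometric point $x$ outside $Z$, some $\cL\in\Sigma$ becomes trivial on $B\uAut_X(x)$.
  Then
  \[ i_*:\D(Z)\inv\to\D(X)\inv \]
  is an equivalence.
\end{thmX}

Stacks are quasi-separated here (see \S\ref{ssec:conv}).
The further assumption in \cite{KR} that the stabilizers are affine will not be needed.
The equivariant form of the theorem, \cite[Thm.~A]{KR}, is the case of a quotient stack (Corollary~\ref{cor:equi}).

The only earlier proof we know in this generality is that of \cite{KR}, which follows the method used for Borel--Moore homology in \cite{AKLPR}.
It stratifies $X\smallsetminus Z$ by quotients $[Y/\GL_n]$, using a theorem of Hall and Rydh \cite[Prop.~2.6]{HR}.
It then replaces $\GL_n$ by a maximal torus, using the projective bundle formula and homotopy invariance.
A second stratification, provided by Thomason's generic slice theorem \cite[Prop.~4.10]{Thomason}, leads to products $W\times BH$ with $W$ a scheme and $H$ diagonalizable.
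There one decomposes the line bundle and invokes the nilpotence of Chern classes on $W$.

\subsection{Rational sections}

Our proof takes none of these steps.
We show directly that $X\smallsetminus Z$ has a finite stratification such that on each stratum some member of $\Sigma$ is \emph{trivial}.
As $c_1(\cO)=0$, the theorem then follows from the localization triangle.
The strata come from the following statement (see Theorem~\ref{thm:sec}):

\begin{thmX}[Rational sections]\label{thm:B}
  Let $X$ be a reduced algebraic stack of finite type over $k$, and $x$ the generic point of an integral smooth chart.
  If $\cE$ is a vector bundle on $X$ and $\uAut_X(x)$ fixes a nonzero vector of $x^*\cE$, then $\cE$ has a nowhere vanishing section on some open neighbourhood of $x$.
\end{thmX}

A fixed vector yields a linear relation among functions on the self-intersection of $x$, and a shortest such relation yields the section.

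The following earlier work is closest to this argument:
\begin{enumerate}[label=(\alph*),leftmargin=*]
  \item \emph{Sections and Euler classes.}
  Proving concentration by exhibiting nowhere vanishing sections is classical in topology (see \cite[III.3]{tomDieck}).
  Haution \cite[Thms.~1, 2]{Haution} does this, without slices, for linearly reductive groups acting on affine schemes, and reaches $G$-quasi-projective schemes by Jouanolou's trick.
  Yang and Zhao \cite[Thm.~3.3]{YZ} trivialize representations along strata of a smooth complex $G$-variety.
  They use Thomason's theorem, and assume a stratification on which the normal closures of the stabilizers are constant.

  \item \emph{Rational covariants.}
  Theorem~\ref{thm:B} is a form for stacks of the existence of rational covariants, which underlies the ``no-name lemma'' of invariant theory; see Reichstein \cite[Lem.~7.4]{Reichstein} and Domokos \cite[Thm.~2.3]{Domokos}.
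  It can also be deduced from the fact that a reduced stack is generically a gerbe \cite[Tag~06RC]{Stacks}.
  The proof below constructs neither a quotient nor a gerbe.
  The device of a shortest relation is that of Dedekind and Artin in Galois theory, also familiar from proofs of Rosenlicht's theorem on rational invariants.

  \item \emph{D\'evissage.}
  The categorical framework, and the formal passage from the strata to the equivalence, are those of \cite{KR}.
  We give the arguments in full.
\end{enumerate}

\subsection{Unoriented theories}

Since Theorem~\ref{thm:B} holds in any rank, and since Euler classes exist without an orientation, the same proof gives more (see Theorem~\ref{thm:conc}):

\begin{thmX}[Concentration for Euler classes]\label{thm:C}
  Let $\D$ be any topological weave, $\Sigma$ a set of vector bundles on $X$, and $i:Z\to X$ a closed immersion with quasi-compact complement.
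  Assume that at each geometric point $x$ outside $Z$, the group $\uAut_X(x)$ fixes a nonzero vector in the fibre of some member of $\Sigma$.
  Then $i_*:\D(Z)\to\D(X)$ becomes an equivalence when the Euler classes of the members of $\Sigma$ are inverted.
\end{thmX}

This applies for instance to the genuine motivic stable homotopy category of \cite{Sixstack}.
It also applies to genuine $\mathrm{MGL}$-motives, which are left aside in \cite[\S 1.2.2]{KR} for lack of a projective bundle formula.
We do not treat the separate variant \cite[Variant~2.5]{KR} for $\ell$-power torsion coefficients, whose hypothesis involves only the subgroups $\mu_\ell$ of the stabilizers.

\subsection{Conventions and notation}\label{ssec:conv}

An \emph{algebraic stack} is a possibly derived $1$-Artin stack, quasi-separated and locally of finite type over $k$.
Quasi-separatedness is not spelled out in the statement of \cite{KR}, but it enters the proof there through \cite[Prop.~2.6]{HR}, and the theorem is false without it (Example~\ref{exam:nonqs}).
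We use it only for $X\smallsetminus Z$.

A \emph{geometric point} is a point with values in an algebraically closed field; for the narrower convention of \cite{AKLPR}, see Lemma~\ref{lem:points}.
For $x:\Spec(K)\to X$ with $K$ a field, $\uAut_X(x)$ is the automorphism group scheme of $x$ in the classical truncation of $X$.
Fixed vectors are meant scheme-theoretically, so their formation commutes with extension of $K$.

\section{Categorical setup}

\subsection{Weaves}\label{ssec:weaves}

Let $\D$ be a topological weave on a category $\bS$ of algebraic stacks, as in \cite[\S 1.1]{KR}.
It is understood that $\bS$ is closed under passage to locally closed substacks and to total spaces of vector bundles.
Thus we have stable symmetric monoidal $\infty$-categories $\D(X)$ with unit $\un_X$, adjunctions $(f^*,f_*)$, and for representable $f$ adjunctions $(f_!,f^!)$.
These satisfy base change and Poincar\'e duality, together with:
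\begin{enumerate}[label=(\alph*),leftmargin=*]
  \item \emph{Projection formula:} $f_!(f^*\cF\otimes\cG)\simeq\cF\otimes f_!\cG$, naturally in $\cF$ and $\cG$.
  \item \emph{Localization:} $\D(\varnothing)=0$. If $i$ is a closed immersion with open complement $j$, then $i_!\simeq i_*$ is fully faithful and $j_!j^*\to\id\to i_*i^*$ is an exact triangle.
  \item \emph{Homotopy invariance:} if $\pi$ is a torsor under a vector bundle, then $\pi^*$, and hence $\pi^!$, is fully faithful.
\end{enumerate}

\subsection{Euler classes}

Let $\cE$ be a vector bundle on $X\in\bS$, with total space $\pi:E\to X$ and zero section $z$.
The object $\un_X\vb{\cE}:=z^*\pi^!\un_X$ is $\otimes$-invertible, and the \emph{Euler class} is the morphism
\[
  e(\cE):\un_X\simeq\pi_!\pi^!\un_X\to\pi_!z_*z^*\pi^!\un_X\simeq\un_X\vb{\cE}.
\]
It commutes with $*$-inverse image, by base change and Poincar\'e duality.
For a line bundle $\cL$, an orientation identifies $e(\cL)$ with $c_1(\cL):\un_X\to\un_X(1)[2]$.\footnote{%
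  Or with $c_1(\cL^\vee)$, depending on conventions. The hypothesis of Theorem~\ref{thm:A} is unchanged by dualizing the members of $\Sigma$.}
We recall the following standard fact.

\begin{lem}\label{lem:euler}
  If $\cE$ has a nowhere vanishing section, then $e(\cE)$ is null-homotopic.
\end{lem}
\begin{proof}
  Let $\rho$ be the restriction of $\pi$ to the complement of the zero section.
  By localization, the fibre of $e(\cE)$ is the counit $\rho_!\rho^!\un_X\to\un_X$.
  A section $\sigma$ of $\rho$ gives a section $\un_X\simeq\rho_!\sigma_!\sigma^!\rho^!\un_X\to\rho_!\rho^!\un_X$ of this counit.
\end{proof}

\subsection{\texorpdfstring{$\Sigma$}{Sigma}-localization}\label{ssec:loc}

For a set $\Sigma$ of vector bundles on $X$, let
\[ L_\Sigma:\D(X)\to\D(X)\inv \]
be the Verdier quotient by the cofibres of the morphisms $e(\cE)\otimes\id_\cF$, for $\cE\in\Sigma$ and $\cF\in\D(X)$.
For stable $\cC$, composition with $L_\Sigma$ identifies the $\infty$-category of exact functors $\D(X)\inv\to\cC$ with that of exact functors $\D(X)\to\cC$ inverting these morphisms.
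For a stack over $X$ we use the same notation, with $\Sigma$ replaced by its inverse image.
If $\D$ is oriented and $\Sigma$ consists of line bundles, this is the localization of \cite[\S 1.3]{KR}.

\section{Concentration}

\subsection{Rational sections}

In this subsection all stacks, fibre products and operations on quasi-coherent sheaves are underived.
We will use flat base change \cite[Tag~073K]{Stacks}: direct image along a quasi-compact quasi-separated representable morphism preserves quasi-coherence and commutes with flat inverse image.

\begin{thm}[Rational sections]\label{thm:sec}
  Let $X$ be a reduced algebraic stack of finite type over $k$.
  Let $T\to X$ be a smooth morphism from an integral affine scheme with function field $K$, and $x:\Spec(K)\to X$ the induced point.
  Let $\cE$ be a vector bundle on $X$ such that $\uAut_X(x)$ fixes a nonzero vector $v\in V:=x^*\cE$.
  Then $\cE$ has a nowhere vanishing section on some open neighbourhood of $x$.
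\end{thm}

\begin{proof}
  The morphism $x$ is flat and representable, and it is quasi-compact and quasi-separated because $X$ is quasi-separated.
  Consider the algebraic space
  \[ R:=\Spec(K)\times_X\Spec(K) \]
  and its ring of functions $A:=\Gamma(R,\cO_R)\neq0$.
  This ring is reduced, since $R$ is a localization of the smooth $K$-space $T\times_X\Spec(K)$.
  Write $p,q$ for the two projections of $R$ and also for the corresponding homomorphisms $K\to A$.
  Let $B\subseteq A$ be the subring generated by $p(K)$ and $q(K)$.
  We regard $A$ and $B$ as $K$-vector spaces \emph{through $q$}.

  The tautological isomorphism $p^*V\simeq q^*V$ carries $p^*v$ to an element
  \[ \tilde v\in\Gamma(R,q^*V)=A\otimes_KV. \]
  In other words, $\tilde v$ is the function $g\mapsto g(v)$ on $R$.
  As $v\ne0$, it is part of an $A$-basis.

  \emph{Step 1: there is a nonzero $\alpha\in B$ with $\alpha\tilde v\in B\otimes_KV$.}
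  Choose a minimal prime $\fp$ of $B$.
  Since $B$ is reduced, $\kappa:=B_\fp$ is a field.
  The space $R':=R\times_{\Spec(B)}\Spec(\kappa)$ has ring of functions $A_\fp\supseteq\kappa$, so it is nonempty.
  Since $B$ is a quotient of $K\otimes_kK$, it is the space of isomorphisms between the two points
  \[ \Spec(\kappa)\rightrightarrows\Spec(K)\xrightarrow{x}X. \]
  Two such isomorphisms, over any $\kappa$-algebra, differ by an automorphism of $x$, so they take the same value on $v$.
  By descent along the fppf cover $R'\to\Spec(\kappa)$, the function $\tilde v|_{R'}\in A_\fp\otimes_KV$ therefore lies in $B_\fp\otimes_KV$.
  Clearing denominators gives the required $\alpha\in B\smallsetminus\fp$.

  \emph{Step 2: a shortest relation.}
  By Step~1 there is a relation
  \begin{equation}\label{eq:rel}
    \Big(\sum_{i=1}^m p(a_i)\,q(\lambda_i)\Big)\,\tilde v=\sum_{j=1}^n p(b_j)\otimes w_j
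  \end{equation}
  with $a_i,b_j,\lambda_i\in K$ and $w_j\in V$, whose two sides are nonzero.
  Choose one with $m+n$ minimal.
  Then the $p(a_i)$ are linearly independent over $K$, and so are the $p(b_j)$, as otherwise a term could be eliminated.

  Keep the $a_i$ and $b_j$ fixed, and let $N\subseteq K^m\oplus V^n$ be the nonzero vector space of all solutions $(\lambda,w)$ of \eqref{eq:rel}.
  For a nonzero solution, linear independence shows that one side of \eqref{eq:rel} is nonzero, hence both are.
  By minimality, none of its entries $\lambda_i$, $w_j$ can then vanish.
  Thus the projections
  \[ \lambda_1:N\to K,\qquad w_1:N\to V \]
  are injective, and the first is bijective.

  \emph{Step 3: the section.}
  Each $a\in K$ defines morphisms of quasi-coherent sheaves
  \[ \varphi_a:\cO_X\to x_*V,\qquad \psi_a:\cE\to x_*V, \]
  adjoint to $\lambda\mapsto\lambda av$ and $w\mapsto aw$, respectively.
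  Flat base change gives $x^*x_*V\simeq q_*p^*V\simeq A\otimes_KV$, and under this identification
  \[ (x^*\varphi_a)(\lambda)=p(a)\,q(\lambda)\,\tilde v,\qquad (x^*\psi_a)(w)=p(a)\otimes w. \]
  Let $\cN$ be the kernel of
  \[
    (\varphi_{a_1},\dots,\varphi_{a_m},-\psi_{b_1},\dots,-\psi_{b_n}):
    \cO_X^{\oplus m}\oplus\cE^{\oplus n}\to x_*V.
  \]
  It is coherent because $X$ is noetherian, and $x^*\cN=N$ because $x^*$ is exact.
  By Step~2, the kernel and cokernel of the first projection $\cN\to\cO_X$ are killed by $x^*$.
  Being coherent, they vanish on an open neighbourhood of $x$.
  There the projection to the first copy of $\cE$ gives a section $\cO\simeq\cN\to\cE$, which is nonzero at $x$ by Step~2.
  It remains to remove its zero locus.
\end{proof}

\subsection{Acyclicity}

Let $X\in\bS$ and let $\Sigma$ be a set of vector bundles on $X$.

\begin{defn}\label{defn:adm}
  An open $U\subseteq X$ is \emph{$\Sigma$-admissible} if, for each geometric point $x$ of $U$, there is an $\cE\in\Sigma$ such that $\uAut_X(x)$ fixes a nonzero vector of $x^*\cE$.
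\end{defn}

The same then holds at every field-valued point of $U$.
A line bundle has a nonzero fixed vector at $x$ exactly when it is trivial on $B\uAut_X(x)$, so this extends the terminology of \cite{KR}.

\begin{thm}[Acyclicity]\label{thm:acyc}
  Let $j:U\to X$ be the inclusion of a quasi-compact $\Sigma$-admissible open.
  Then $L_\Sigma(j_!j^*\cF)\simeq0$ for all $\cF\in\D(X)$.
  In particular, taking $X=U$, we have $\D(U)\inv=0$.
\end{thm}

\begin{proof}
  For a locally closed substack $h:W\to X$, put $\cF_W:=h_!h^*\cF$.
  If $W'\subseteq W$ is closed, localization gives an exact triangle
  \begin{equation}\label{eq:tri}
    \cF_{W\smallsetminus W'}\to\cF_W\to\cF_{W'}.
  \end{equation}
  In particular $\cF_U\simeq\cF_{U_{\mathrm{red}}}$.
  We show by noetherian induction that $L_\Sigma(\cF_W)\simeq0$ for every reduced closed substack $W\subseteq U$.

  If $W$ is nonempty, it receives a smooth morphism from an integral affine scheme.
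  The stabilizers of $W$ are those of $X$, so Theorem~\ref{thm:sec} provides an $\cE\in\Sigma$ with a nowhere vanishing section on a nonempty open $W^\circ\subseteq W$.
  By Lemma~\ref{lem:euler} and the projection formula, $e(\cE)\otimes\id_{\cF_{W^\circ}}$ is null-homotopic.
  Since $L_\Sigma$ inverts this morphism, $L_\Sigma(\cF_{W^\circ})\simeq0$.
  Now apply \eqref{eq:tri} and the induction hypothesis to the reduced complement $W'$ of $W^\circ$.
\end{proof}

\subsection{Concentration}

The following is Theorem~\ref{thm:C}.
Theorem~\ref{thm:A} is the case where $\D$ is oriented and $\Sigma$ consists of line bundles.

\begin{thm}[Concentration]\label{thm:conc}
  Let $i:Z\to X$ be a closed immersion whose complement is quasi-compact and $\Sigma$-admissible.
  Then $i_*$ and $i^*$ induce mutually inverse equivalences
  \[ \D(Z)\inv\simeq\D(X)\inv. \]
\end{thm}

\begin{proof}
  Both functors preserve the morphisms being inverted: $i^*$ because it is monoidal and compatible with Euler classes, and $i_*\simeq i_!$ by the projection formula.
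  Hence they descend to the localizations.
  The counit $i^*i_*\to\id$ is invertible.
  The unit $\id\to i_*i^*$ has fibre $j_!j^*$, so it is inverted by $L_\Sigma$ by Theorem~\ref{thm:acyc}.
  By the universal property in \S\ref{ssec:loc}, both composites of the descended functors are isomorphic to the identity.
\end{proof}

\subsection{Equivariant concentration}

Let $G$ be a flat affine group scheme of finite type over $k$.
For a stack $Y$ with $G$-action such that $[Y/G]\in\bS$, put $\D^G(Y):=\D([Y/G])$.
The \emph{$G$-stabilizer} of a geometric point $y$ is the image of $\uAut_{[Y/G]}(y)\to G_{k(y)}$; when $Y$ is an algebraic space this is the usual stabilizer.

\begin{cor}\label{cor:equi}
  Let $\Sigma$ be a set of vector bundles on $BG$, and $i:Z\to Y$ a $G$-equivariant closed immersion with quasi-compact complement.
  Assume that the $G$-stabilizer of each geometric point outside $Z$ fixes a nonzero vector in some member of $\Sigma$.
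  Then $i_*:\D^G(Z)\inv\to\D^G(Y)\inv$ is an equivalence.
\end{cor}

\begin{proof}
  On a bundle pulled back from $BG$, the group $\uAut_{[Y/G]}(y)$ acts through the $G$-stabilizer of $y$.
  So $[(Y\smallsetminus Z)/G]$ is $\Sigma$-admissible, and Theorem~\ref{thm:conc} applies.
\end{proof}

For example, every proper closed subgroup of a split torus lies in the kernel of a nontrivial character.
For a split torus acting on a quasi-compact algebraic space, we can thus take $\Sigma$ to consist of the nontrivial characters and $Z$ to be the fixed locus.

\section{Remarks on the conventions}

This section is not used above.
It shows that nothing is lost by the two conventions made in \S\ref{ssec:conv}.

\subsection{Geometric points}

Call a geometric point \emph{small} if its field is algebraic over a residue field of $k$.
Only these are counted as geometric points in \cite{AKLPR}.
In the setting of \cite{KR}, the two readings of the hypothesis agree:

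\begin{lem}\label{lem:points}
  Let $U$ be an algebraic stack with affine stabilizers and $\Sigma$ a set of line bundles on $U$.
  If the condition of Definition~\ref{defn:adm} holds at all small geometric points, then $U$ is $\Sigma$-admissible.
\end{lem}

\begin{proof}
  We may assume $U$ classical.
  Every point of $U$ is the image of the generic point $\eta$ under some morphism $T\to U$, where $T$ is an integral affine scheme of finite type over $k$.
  Let $H\to T$ be the automorphism group of this morphism.
  It is of finite presentation with affine generic fibre, so after shrinking $T$ it is affine and flat.
  By flatness, the group $M$ of characters of $H$ embeds into that of $H_\eta$.
  Since characters are linearly independent, $k(\eta)[M]$ is then a Hopf subalgebra of $\cO(H_\eta)$.
  Such a subalgebra is finitely generated, and $\cO(H_\eta)$ is faithfully flat over it \cite[Ch.~14]{Waterhouse}.
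  So $M$ is finitely generated, and by spreading out, $H\to\Spec(\cO(T)[M])$ is faithfully flat over a dense open $T'\subseteq T$.

  Choose $t\in T'$ closed in its fibre over $\Spec(k)$.
  By hypothesis, the character $\chi\in M$ of some $\cL\in\Sigma$ is trivial on $H_t$.
  As $k(t)[M]\to\cO(H_t)$ is injective, $\chi$ is trivial on $H$, and in particular on $H_\eta$.
\end{proof}

\subsection{Quasi-separatedness}

Theorem~\ref{thm:A} fails without quasi-separatedness, already for $\ell$-adic sheaves on an algebraic space over a field.

\begin{exam}\label{exam:nonqs}
  Let $k=\mathbf{C}(t_1,t_2,\dots)$, and let $\Gamma=\bigoplus_i\Z t_i\subseteq k$ act on $\A^1$ by translation.
  The algebraic space $X=\A^1/\Gamma$ is quasi-compact and locally of finite type over $k$.
  Let $\cL$ be the line bundle given by the character $\Gamma\to k^\times$, $t_i\mapsto t_i$, and let $\Sigma=\{\cL\}$.
  All stabilizers are trivial, so $Z=\varnothing$ satisfies the remaining hypotheses of Theorem~\ref{thm:A}.

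  We claim that the $\ell$-adic class $c_1(\cL)^N$ is nonzero for every $N$.
  Since $X\to B\Gamma$ is a $\mathbf{G}_a$-torsor, it is enough by homotopy invariance to see this on $B\Gamma$.
  Restrict further to $B\Z^N$, where $\Z^N$ is spanned by $t_1,\dots,t_N$, and reduce modulo $\ell^r$.
  The cohomology of $B\Z^N$ is an exterior algebra over $\oH^*(k;\Z/\ell^r(*))$ on classes $\epsilon_1,\dots,\epsilon_N$ of degree one.
  In it we have $c_1(\cL)=\pm\sum_i\epsilon_i\cdot(t_i)$, where $(t_i)$ is the Kummer class, so that
  \[ c_1(\cL)^N=\pm N!\;\epsilon_1\cdots\epsilon_N\cdot(t_1)\cdots(t_N). \]
  Iterated residues show that $(t_1)\cdots(t_N)$ has order $\ell^r$.
  Taking $r$ with $\ell^r\nmid N!$ proves the claim.

  Now consider the exact functor $\cF\mapsto\varinjlim_n\Maps(\un_X,\cF(n)[2n])$ to spectra, with transition maps $c_1(\cL)$.
  It factors through $L_\Sigma$, and by the claim it does not vanish on $\un_X$.
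  Hence $\D(X)\inv\neq0$.
\end{exam}

\end{document}
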